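\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools,times,enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\val}{val}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
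\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\paragraph}[1]{\subsection*{#1}}

\title[Optimal accuracy of private synthetic data]{The Optimal Accuracy of Differentially Private Synthetic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants and in every dimension, the smallest expected 1-Wasserstein error of $\e$-differentially private synthetic data for $n$ points in $[0,1]^d$. In the remaining case $d=1$ it is $\log^{3/2}(\e n)(\e n)^{-1}$: we prove this lower bound for all mechanisms, and the rate is attained in linear time. For an arbitrary compact metric space, we give a mechanism whose error is within a factor $O((\log\log \e n)^4)$ of the best possible for that space. Its error is expressed by a chaining functional of effective resistances. Covering numbers do not determine the answer: the Cantor space has covering numbers of the same order as the interval, but its optimal error is $\log^2(\e n)(\e n)^{-1}$.
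\end{abstract}

\maketitle

\section{Introduction}

Differential privacy limits what the output of a randomized algorithm can reveal about any one record \cite{dwork2014}. When the output is itself a dataset, it can be published once and analyzed any number of times at no further cost in privacy. The value of such synthetic data depends on how closely it can follow the true data.

A convenient measure of closeness is the 1-Wasserstein distance, which controls all Lipschitz statistics at once. The mechanisms of Boedihardjo, Strohmer and Vershynin \cite{bsv} and of He, Vershynin and Zhu \cite{hvz} are optimal in this distance up to logarithmic factors. This paper is about those factors: when privacy forces them, and how they depend on the geometry of the data domain.

\subsection{Private synthetic data}

Let $(\Omega,\rho)$ be a compact metric space with at least two points. A mechanism receives $\XX\in\Omega^n$ and returns a random dataset $\YY$ in $\Omega$. Writing $\mu_\XX$ and $\mu_\YY$ for the empirical measures, we study the optimal error
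\[
\Err(\Omega,n,\e)=\inf\ \sup_{\XX\in\Omega^n}\E W_1(\mu_\XX,\mu_\YY),
\]
where the infimum runs over all $\e$-differentially private mechanisms. We assume throughout that $0<\e\le1$ and $\e n\ge2$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only. All our lower bounds remain valid if the mechanism may return an arbitrary probability measure.

\subsection{Main results}

The main theorem of \cite{hvz} states that the Private Measure Mechanism (PMM) runs in linear time on $[0,1]^d$, with error $O((\e n)^{-1/d})$ for $d\ge2$ and $O(\log^2(\e n)/(\e n))$ for $d=1$. The first bound is optimal. For $d=1$, the polynomial time mechanism of \cite{bsv} has error $O(\log^{3/2}(\e n)/(\e n))$, while the lower bound proved there has no logarithmic factor.

\paragraph{The hypercube}
Our first result closes this gap.

\begin{theorem}[Optimal accuracy on the hypercube]\label{thm:cube}
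For $[0,1]^d$ with the $\ell^\infty$ metric,
\[
\Err([0,1]^d,n,\e)\asymp
\begin{cases}
\log^{3/2}(\e n)\,(\e n)^{-1} & \text{if } d=1,\\
(\e n)^{-1/d} & \text{if } d\ge2.
\end{cases}
\]
In every dimension, the rate is attained by a mechanism with running time $O(dn)$.
\end{theorem}

The main new assertion is the lower bound for $d=1$. The linear time upper bound for $d=1$ is assembled from standard components, and the case $d\ge2$ is due to \cite{bsv,hvz}.

The analysis of PMM uses only the diameters of the cells in a hierarchical partition. The next result shows that no such analysis can improve on $\log^2$. Equip $\{0,1\}^{\mathbb N}$ with the metric $\rho(x,y)=2^{-j}$, where $j\ge1$ is the first index with $x_j\ne y_j$. Like the interval, this space splits into $2^j$ cells of diameter $\asymp2^{-j}$.

\begin{proposition}[Optimal accuracy on the Cantor space]\label{prop:cantor}
We have $\Err(\{0,1\}^{\mathbb N},n,\e)\asymp\log^2(\e n)\,(\e n)^{-1}$.
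\end{proposition}

\paragraph{Private Tree Mechanism (PTM)}
The two spaces differ in the following way. On the interval, errors made at different scales are transported along the same segments and partly cancel. On the Cantor space, each scale has its own gaps to cross. For a general space, we measure the available cancellation with an electrical network.

PTM perturbs the counts in a tree whose nodes $v$ are labelled by points $x_v$ of a net $S$, with noise of magnitude $\s_v/\e$, and then solves a transport problem. Its error is governed by the \emph{resistance complexity}
\begin{equation}\label{eq:C}
\CC(S)=\inf\Big(\sum_{\{x,y\}\subset S}c_{xy}\,\rho(x,y)^2\Big)^{1/2}\Big(\sum_v\s_v^2\,R_c(x_v,x_{p(v)})\Big)^{1/2}.
\end{equation}
Here $p(v)$ is the parent of $v$, and $R_c$ is the effective resistance for the conductances $c$. The infimum is over all conductances, trees and magnitudes such that $\sum1/\s_v\le1$ along every branch; see Definition~\ref{def:tree}.

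We take for $S$ a \emph{greedy net}. It starts from any point of $\Omega$, and a point farthest from those already chosen is added until there are $\lfloor\e n\rfloor$ points or $\Omega$ is exhausted.

\begin{theorem}[PTM on an arbitrary metric space]\label{thm:general}
Let $\Omega$ be a compact metric space and $S$ a greedy net. Then
\[
\frac{1}{(\log\log(8\e n))^4}\cdot\frac{\CC(S)}{\e n}\ \lesssim\ \Err(\Omega,n,\e)\ \lesssim\ \frac{\CC(S)}{\e n},
\]
and the upper bound is attained by PTM.
\end{theorem}

No doubling, regularity or connectivity assumption is made. Two questions are left open for general spaces. We do not know whether the doubly logarithmic factor can be removed. We also do not give a polynomial time construction of a nearly optimal tree. The tree does not depend on the data, and once it is given, PTM runs in polynomial time.

\paragraph{Comparison to previous results}
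For general metric spaces, the upper bounds of \cite{hvz} and \cite{bsv} correspond to two particular networks in \eqref{eq:C}; see Remark~\ref{rem:networks}. By Theorem~\ref{thm:cube} and Proposition~\ref{prop:cantor}, any estimate based on the order of the covering numbers must leave a gap of at least $\sqrt{\log(\e n)}$. The problem of expressing optimal accuracy through metric geometry was posed in \cite{bsv2}. It is solved there for connected spaces in which privacy and accuracy use the same metric, and when accuracy is measured in an ultrametric. Neither case covers Hamming privacy with Wasserstein accuracy. Other work treats approximate privacy and other query classes \cite{musco,dhz1,dhz2}, or adapts to favorable inputs \cite{feldman,he,zare}.

On the interval, $W_1$ is the $L^1$ distance between distribution functions, so the closest work concerns private prefix sums. The binary tree mechanism \cite{dnpr,chan} was recently shown to be optimal for the maximum error by Bairaktari, Dahl and Larsen \cite{bdl}, and for both the maximum and the mean squared error by Harrison and Leeman \cite{hl}. These errors dominate the mean absolute error, so those theorems do not by themselves bound $W_1$ from below. Proposition~\ref{prop:noise} supplies the passage from first to second moments. After that step, our argument for the interval parallels the one in \cite{hl}. In particular, Lemma~\ref{lem:packing} is a version, for arbitrary partitions and measures, of the tree decoding argument of \cite{ghazi,bdl,hl}, which refines the packing method of \cite{ht}.

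Several other ingredients have precedents. Reductions to data-independent noise appear in \cite{bdkt,bdl}. PTM combines hierarchical noisy counts with a projection step, as in the two mechanisms of \cite{hvz}, and isotonic regression was used for private post-processing in \cite{hay}. Lemma~\ref{lem:major} is a majorizing measure argument \cite{talagrand}, with radii indexed by mass as in \cite{bednorz} and a greedy selection as in \cite{mp}. Foster's theorem was combined with majorizing measures in the study of cover times \cite{dlp}. The main new step toward Theorem~\ref{thm:general} is Lemma~\ref{lem:many}, which adds up the contributions of different scales in an arbitrary network.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:ptm} describes PTM and gives the upper bounds. Section~\ref{sec:lower} develops the lower bounds and completes the proofs of the main results. The supporting statements are proved in Appendix~\ref{sec:proofs}.

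\section{Preliminaries}\label{sec:prelim}

\paragraph{Differential privacy}
A mechanism $\mathcal M$ is \emph{$\e$-differentially private} if
$\mathbb P\{\mathcal M(\XX)\in E\}\le e^\e\,\mathbb P\{\mathcal M(\XX')\in E\}$
for every measurable $E$ and all $\XX,\XX'\in\Omega^n$ that differ in one entry. If they differ in $b$ entries, the same holds with $e^{b\e}$. The discrete Laplacian distribution $\Lap_\Z(s)$ gives $z\in\Z$ probability proportional to $e^{-|z|/s}$. It has mean zero and variance at most $2s^2$. In running times, arithmetic, rounding and sampling from $\Lap_\Z$ have unit cost.

\paragraph{Wasserstein distance}
Let $S\subset\Omega$ be finite. An \emph{edge} is a pair $e=\{x,y\}$ of distinct points of $S$, and $\rho_e=\rho(x,y)$. We identify signed measures on $S$ with vectors in $\R^S$. For a vector $z$ with zero sum, put
\[
\|z\|_\KR=\sup\{\ip zf:\ f\text{ is 1-Lipschitz}\}.
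\]
By Kantorovich--Rubinstein duality, $W_1(\mu,\nu)=\|\mu-\nu\|_\KR$, and $\|z\|_\KR$ is the minimum of $\sum_e\rho_e|J_e|$ over flows $J$ with divergence $z$. For $A\subset S$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. Given edge weights $w$, we write $w(\partial A)=\sum_{e\in\partial A}w_e$.

\paragraph{Electrical networks}
A \emph{network} on $S$ is a family of conductances $c_e\ge0$ whose support is a connected graph on $S$. Its energy and effective resistance are
\[
\EE(f)=\sum_{\{x,y\}}c_{xy}(f(x)-f(y))^2,\qquad
R_c(x,y)=\sup_{f\text{ nonconstant}}\frac{(f(x)-f(y))^2}{\EE(f)}.
\]
We use the following classical facts; see \cite{lp,dlp}. The function $R_c$ is a metric. Foster's theorem states that $\sum_{\{x,y\}}c_{xy}R_c(x,y)=|S|-1$. Finally, for $P\subset S$ with $|P|\ge2$ there is a \emph{reduced network} on $P$, in which the energy of a function equals the energy of its harmonic extension to $S$. It has the same effective resistances between points of $P$.

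\section{Private tree mechanism (PTM)}\label{sec:ptm}

\subsection{Chaining trees and noisy counts}

\begin{definition}[Resistance complexity]\label{def:tree}
A \emph{chaining tree} $T$ on $S$ is a finite rooted tree with a label $x_v\in S$ at each node and a magnitude $\s_v>0$ at each non-root node. We require that every point of $S$ labels exactly one leaf, and that $\sum1/\s_v\le1$ along every path from the root to a leaf. For a network $c$ on $S$, let
\[
\val(T,c)=\Big(\sum_ec_e\rho_e^2\Big)^{1/2}\Big(\sum_v\s_v^2R_c(x_v,x_{p(v)})\Big)^{1/2},
\qquad \CC(S)=\inf_{T,c}\val(T,c).
\]
Sums over $v$ exclude the root.
\end{definition}

Algorithm~\ref{alg:ptm} uses only the tree. The network enters in the analysis.

\begin{algorithm}[!ht]
\caption{Private Tree Mechanism}\label{alg:ptm}
\begin{algorithmic}
\State {\bf Input:} data $\XX\in\Omega^n$, a chaining tree on a finite set $S\subset\Omega$, privacy parameter $\e$.
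\begin{description}
\item[Round and count] Move each data point to a nearest point of $S$, breaking ties in a fixed order. Let $n_v$ be the number of rounded points whose leaf lies in the subtree of $v$.
\item[Add noise] With independent $\lambda_v\sim\Lap_\Z(2\s_v/\e)$, form the signed measure
\[
\nu=\delta_{x_{\mathrm{root}}}+\frac1n\sum_v(n_v+\lambda_v)(\delta_{x_v}-\delta_{x_{p(v)}}).
\]
\item[Project] Find $\YY\in S^n$ that minimizes $\|\mu_\YY-\nu\|_\KR$.
\end{description}
\State {\bf Output:} synthetic data $\YY$.
\end{algorithmic}
\end{algorithm}

Since $n\nu$ has integer entries, the projection is a minimum cost flow problem with integer supplies, and can be solved in polynomial time.

\subsection{Privacy and accuracy of Algorithm~\ref{alg:ptm}}

Let $\rad(S)=\max_{x\in\Omega}\rho(x,S)$.

\begin{theorem}[Privacy and accuracy of Algorithm~\ref{alg:ptm}]\label{thm:ptm}
Algorithm~\ref{alg:ptm} is $\e$-differentially private. For every network $c$ on $S$,
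\[
\E W_1(\mu_\XX,\mu_\YY)\le\rad(S)+\frac{4\sqrt2}{\e n}\val(T,c).
\]
If $S$ is a greedy net, then also $\rad(S)\lesssim\CC(S)/(\e n)$.
\end{theorem}

\begin{remark}[Two choices of network]\label{rem:networks}
Put a conductance $\s_v/\rho(x_v,x_{p(v)})$ between $x_v$ and $x_{p(v)}$ whenever they differ. This gives $\val(T,c)\le\sum_v\s_v\rho(x_v,x_{p(v)})$, which for a hierarchical partition is the bound for PMM \cite{hvz}, up to a constant.

Alternatively, put conductances $1/\rho_e$ along a path of length $\Lambda$ through $S$. Bisect the ordered points repeatedly, label each part by its first point, and take $\s_v=\lceil\log_2|S|\rceil$. The resistances at each level sum to at most $\Lambda$, so $\val(T,c)\lesssim\Lambda\log^{3/2}|S|$, as in \cite{bsv}.
\end{remark}

On the interval, the projection can be replaced by isotonic regression.

\begin{corollary}[Linear time on the interval]\label{cor:interval}
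On $[0,1]$, a variant of Algorithm~\ref{alg:ptm} is $\e$-differentially private, runs in time $O(n)$, and outputs $n$ points with $\E W_1(\mu_\XX,\mu_\YY)\lesssim\log^{3/2}(\e n)/(\e n)$.
\end{corollary}

\section{Lower bounds}\label{sec:lower}

\subsection{From mechanisms to cuts}

We first extract from a nearly optimal mechanism a noise vector $Z$, together with edge weights that bound the noise on every set by the weight of its boundary. For $\phi\colon S\to\R$, write
\[
\|\phi\|_Z=\big(\E\ip Z\phi^2\big)^{1/2}.
\]

\begin{proposition}[Noise and cuts]\label{prop:noise}
Let $S\subset\Omega$ with $2\le|S|\le\e n$, and fix $o\in S$. There are a random vector $Z\in\R^S$ with zero sum and weights $w_e>0$ such that:
\begin{enumerate}[(a)]
\item $\E\Phi(Z+\delta_x-\delta_o)\le e^{12}\E\Phi(Z)$ for all $x\in S$ and all Borel $\Phi\ge0$;
\item $\|\one_A\|_Z\le w(\partial A)$ for all $A\subset S$;
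\item $D\coloneqq\sum_ew_e\rho_e\lesssim\e n\Err(\Omega,n,\e)$.
\end{enumerate}
\end{proposition}

From now on $Z$, $w$ and $D$ are as in this proposition, and the task is to bound $D$ from below. Adding a constant to $\phi$ does not change $\|\phi\|_Z$. Applying (a) to $\Phi(z)=\ip z\phi^2$ gives $|\phi(x)-\phi(o)|\le(e^6+1)\|\phi\|_Z$. Hence
\begin{equation}\label{eq:osc}
\|\phi\|_Z\gtrsim\max\phi-\min\phi,\qquad\text{and}\qquad w(\partial A)\gtrsim1\quad\text{for }\emptyset\ne A\subsetneq S.
\end{equation}

\subsection{Nested tests}

We say that $\phi$ \emph{separates} two sets if its minimum on one of them exceeds its maximum on the other by at least $1$. The next lemma says that separating cells at many nested levels requires noise proportional to the number of levels.

\begin{lemma}[Nested tests]\label{lem:packing}
Let $\mu$ be a probability measure with full support on $S$. Let $\PP_0=\{S\},\PP_1,\dots,\PP_J$ be partitions of $S$, each refining the previous one. Suppose that for each $j\ge1$, some cells of $\PP_j$ are arranged in disjoint pairs $\{A,A'\}$. Assume that each pair lies in a single cell of $\PP_{j-1}$ and is separated by some $\phi$ with $\|\phi\|_Z\le\s$. Then, summing over the pairs at all levels,
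\[
\sum_{\{A,A'\}}\min(\mu(A),\mu(A'))\lesssim\s.
\]
\end{lemma}

\subsection{Proofs of Theorem~\ref{thm:cube} and Proposition~\ref{prop:cantor}}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
The upper bounds are Corollary~\ref{cor:interval} for $d=1$ and \cite[Theorem 1.1]{hvz} for $d\ge2$.

For every $d\ge1$, the cube contains a set $S$ of $N=\lfloor\e n\rfloor$ grid points at mutual distances at least $N^{-1/d}$. By \eqref{eq:osc}, we have $2D\ge N^{-1/d}\sum_xw(\partial\{x\})\gtrsim N^{1-1/d}$. This recovers the known bound $\Err\gtrsim(\e n)^{-1/d}$.

It remains to treat $d=1$ and $\e n\ge4$. Let $L=\lfloor\log_4(\e n)\rfloor$ and $S=\{i4^{-L}:0\le i<4^L\}$, and let $\mu$ be uniform on $S$. For $t\in[0,1)$ put $A_t=S\cap(t,1]$ and $F(t)=\ip Z{\one_{A_t}}$. Since $\int_0^1w(\partial A_t)\,dt=D$, the set $G=\{t:w(\partial A_t)\le32D\}$ has measure at least $31/32$, and
\[
\E\int_GF(t)^2\,dt\le\int_Gw(\partial A_t)^2\,dt\le32D^2.
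\]

Let $I$ range over the half-open $4$-adic intervals of lengths $1,4^{-1},\dots,4^{1-L}$. Their total length is $L$. Denote the quarters of $I$, from left to right, by $I_1,\dots,I_4$, and define
\[
\zeta_I=\one_{I_2}-\one_{I_4},\qquad\phi_I(x)=\frac8{|I|}\int_0^x\zeta_I(t)\one_G(t)\,dt.
\]
The functions $\zeta_I$ are orthogonal, $\|\zeta_I\|_2^2=|I|/2$, and $\ip Z{\phi_I}=\frac8{|I|}\int\zeta_I\one_GF$. Bessel's inequality therefore gives
\[
\sum_I|I|\,\|\phi_I\|_Z^2\le32\,\E\int_GF^2\le(32D)^2.
\]
Thus the intervals with $\|\phi_I\|_Z>64D/\sqrt L$ have total length at most $L/4$.

The intervals with $|I_2\cap G|<|I|/8$ have total length at most $1/4$ at each level. Hence the intervals that have neither defect have total length at least $L/2$. For each of them, $\phi_I=0$ on $I_1$ and $\phi_I\ge1$ on $I_3$. Applying Lemma~\ref{lem:packing} to the pairs $\{S\cap I_1,S\cap I_3\}$, we obtain $L/8\lesssim D/\sqrt L$. So $D\gtrsim L^{3/2}$, and Proposition~\ref{prop:noise}(c) completes the proof.
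\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cantor}]
Let $L=\lfloor\log_2(\e n)\rfloor$, and let $S$ contain one point from each cylinder of depth $L$. For the upper bound, use the tree of cylinders, each labelled by one of its points in $S$, with $\s_v=L$. The first network in Remark~\ref{rem:networks} gives $\val(T,c)\le L^2$, and Theorem~\ref{thm:ptm} applies.

For the lower bound, let $\mu$ be uniform on $S$. An edge of length $2^{-j}$ belongs to $\partial A$ for two cylinders $A$ of each depth $j,\dots,L$, and for no cylinder of smaller depth. Summing over cylinders of depths $1,\dots,L$, we get $\sum_A\mu(A)\|\one_A\|_Z\le4D$. Give each pair of sibling cylinders $\{A,A'\}$ the weight $\mu(A)$. The total weight is $L/2$, so pairs of total weight at least $L/4$ are separated by an indicator with $\|\one_A\|_Z\le16D/L$. Lemma~\ref{lem:packing} gives $D\gtrsim L^2$.
\end{proof}

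\subsection{Proof of Theorem~\ref{thm:general}}

We turn the weights of Proposition~\ref{prop:noise} into a network by setting
\begin{equation}\label{eq:network}
c_e=\frac{w_e}{\rho_e},\qquad\text{so that}\qquad\sum_ec_e\rho_e^2=\sum_e\frac{w_e^2}{c_e}=D.
\end{equation}
For the rest of this section, distances, diameters and closed balls $B(x,r)$ refer to the metric $R=R_c$. A set is \emph{$\tau$-separated} if its points are at mutual distances at least $\tau$. Let $L\ge2$ be the least integer with $4^L\ge2|S|$, and put $\ell=\log(2L)$.

For a probability measure $\mu$ on $S$ and integers $k\ge0$, define
\[
r_k(x)=\min\{r\ge0:\mu(B(x,r))\ge4^{-k}\},\qquad h_k(x)=(4^kr_k(x))^{1/3},
\]
and let $H=\sum_kh_k$ and $\Gamma=\max_xH(x)$. If all atoms of $\mu$ are at least $1/(2|S|)$, then $h_k=0$ for $k\ge L$.

\begin{lemma}[Majorizing measure]\label{lem:major}
There are a probability measure $\mu$ with all atoms at least $1/(2|S|)$ and a chaining tree on $S$ such that
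\[
\int H\,d\mu\gtrsim\Gamma\qquad\text{and}\qquad\sum_v\s_v^2R(x_v,x_{p(v)})\lesssim\Gamma^3.
\]
\end{lemma}

The next two lemmas bound $D$ from below in terms of separated sets. The second one plays the role that Bessel's inequality played on the interval.

\begin{lemma}[One scale]\label{lem:one}
If $P\subset S$ is $\tau$-separated and $|P|\ge2$, then $|P|\tau\lesssim D$.
\end{lemma}

\begin{lemma}[Many scales]\label{lem:many}
Let $\s>0$, and let $\tau_1,\dots,\tau_J>0$ satisfy $J\le L$ and $\tau_{j+1}\le\tau_j/2$. For each $j$, let $P_j\subset S$ be a nonempty $\tau_j$-separated set, partitioned into groups of at least $L$ points. Suppose that for all $j$, all $x,y$ in one group of $P_j$, and all $\phi\colon S\to\R$,
\begin{equation}\label{eq:hyp}
|\phi(x)-\phi(y)|\ge1\ \text{ and }\ \EE(\phi)\le16/\tau_j\quad\Longrightarrow\quad\|\phi\|_Z>\s.
\end{equation}
Then $\s^2\sum_j|P_j|\tau_j\lesssim\ell^2D$.
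\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound follows from Theorem~\ref{thm:ptm}. For the lower bound, take $\mu$ from Lemma~\ref{lem:major}. It suffices to show that
\begin{equation}\label{eq:goal}
\Gamma^3\lesssim\ell^8D.
\end{equation}
Indeed, \eqref{eq:network} then gives $\CC(S)\lesssim(D\Gamma^3)^{1/2}\lesssim\ell^4D$, and $\ell\lesssim\log\log(8\e n)$.

\smallskip
\emph{Selecting the scales.}
Call $(x,k)$ a \emph{peak} if $h_{k+7}(x)\le2h_k(x)$. Each other term is less than $h_{k+7}(x)/2$, so the peaks carry at least half of $H(x)$. Terms smaller than $c_0\Gamma/L$ contribute at most $c_0\Gamma$ to $\int H\,d\mu$, and we discard them, taking the constant $c_0$ small enough. For the remaining terms, $4^kr_k(x)$ lies in one of $O(\ell)$ dyadic intervals $[a,2a)$ with $a\le\Gamma^3$.

Let $q=\lceil C_0\ell\rceil$ for a large constant $C_0$. By the pigeonhole principle, there are a value of $a$ and a residue class $\mathcal K\subset\{0,\dots,L-1\}$ modulo $q$ such that the sets
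\[
U_k=\{x:(x,k)\text{ is a peak and }a\le4^kr_k(x)<2a\}
\]
satisfy $a^{1/3}\sum_{k\in\mathcal K}\mu(U_k)\gtrsim\Gamma/(\ell q)$.

Put $\tau_k=a4^{-k}$, and let $P_k$ be a maximal $\tau_k$-separated subset of $U_k$. The open balls of radius $\tau_k$ around the points of $P_k$ cover $U_k$, and each has measure less than $4^{-k}$. We give each point of $P_k$ the \emph{weight} $4^{-k}$. The total weight $M=\sum_{k\in\mathcal K}|P_k|4^{-k}$ then satisfies
\begin{equation}\label{eq:M}
a^{1/3}M\gtrsim\frac\Gamma{\ell q},\qquad\text{and hence}\qquad M\gtrsim\frac1{\ell q}.
\end{equation}
With $\eta=2^{-10}$, the peak condition gives $r_{k+7}(x)\le\eta\tau_k$ for $x\in P_k$. In other words,
\begin{equation}\label{eq:mass}
\mu(B(x,\eta\tau_k))\ge4^{-k-7}\qquad(x\in P_k).
\end{equation}

For fixed $k$ these balls are disjoint, so $|P_k|4^{-k}\lesssim1$. Also $a|P_k|4^{-k}=|P_k|\tau_k\lesssim D$ by Lemma~\ref{lem:one}. (If $|P_k|=1$, use $\tau_k\le\diam S$ and apply the lemma to a diametral pair.) So a single level contributes $O(D^{1/3})$ to $a^{1/3}M$. There is at most one level $k<q$ in $\mathcal K$. If it carries half of $M$, then \eqref{eq:goal} follows from \eqref{eq:M}. Otherwise we delete it, and \eqref{eq:M} remains true. We may thus assume that $k\ge q$ for all $k\in\mathcal K$.

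\smallskip
\emph{Building nested cells.}
Go through $\mathcal K$ in decreasing order. For $x\in P_k$, let $A_{k,x}$ be the union of $B(x,\eta\tau_k)$ with all the sets $A_{k',y}$, $k'>k$, that meet this ball. By induction,
\[
B(x,\eta\tau_k)\subset A_{k,x}\subset B(x,2\eta\tau_k),
\]
the sets of one level are disjoint, and each set of a finer level is contained in $A_{k,x}$ or disjoint from it.

Let $\PP_k$ be the partition of $S$ generated by the sets of levels at most $k$. Let $\PP_k^-$ be the preceding partition, which is $\{S\}$ for the first level. Each $A_{k,x}$ is a cell of $\PP_k$, and $|\PP_k^-|\le1+\sum_{i\in\mathcal K,\,i<k}|P_i|$.

\smallskip
\emph{Matching points.}
Let $\s=c_1M$ for a small constant $c_1$. Call $x,y\in P_k$ \emph{distinguishable} if they lie in one cell of $\PP_k^-$ and some $\phi$ satisfies
\[
|\phi(x)-\phi(y)|\ge1,\qquad\EE(\phi)\le16/\tau_k,\qquad\|\phi\|_Z\le\s.
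\]
For such $\phi$ and $z\in A_{k,x}$ we have $|\phi(z)-\phi(x)|^2\le R(x,z)\EE(\phi)\le32\eta<1/16$, and likewise on $A_{k,y}$. So $2\phi$ separates $A_{k,x}$ and $A_{k,y}$.

At each level choose a maximal collection of disjoint distinguishable pairs. By Lemma~\ref{lem:packing} and \eqref{eq:mass}, the matched points have total weight $O(\s)$. This is at most $M/4$ if $c_1$ is small enough.

\smallskip
\emph{Analyzing the unmatched points.}
Group the unmatched points of $P_k$ according to their cell of $\PP_k^-$, and discard the groups with fewer than $L$ points. The discarded weight is at most
\[
\sum_{k\in\mathcal K}L\,4^{-k}|\PP_k^-|\le L^24^{-q}(1+M)\le M/4,
\]
by \eqref{eq:M}, provided that $C_0$ is large enough. The remaining points have weight at least $M/2$. By maximality, no group contains a distinguishable pair, so these points satisfy the hypothesis of Lemma~\ref{lem:many}. It gives $\s^2aM\lesssim\ell^2D$, that is, $aM^3\lesssim\ell^2D$. Together with \eqref{eq:M}, this proves \eqref{eq:goal}.
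\end{proof}

\begin{thebibliography}{99}

\bibitem{bdl} K.~Bairaktari, M.~E. Dahl, and K.~G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876, 2026.

\bibitem{bednorz} W.~Bednorz. A theorem on majorizing measures. \emph{Annals of Probability}, 34, 2006.

\bibitem{best} M.~J. Best and N.~Chakravarti. Active set algorithms for isotonic regression; a unifying framework. \emph{Mathematical Programming}, 47, 1990.

\bibitem{bdkt} A.~Bhaskara, D.~Dadush, R.~Krishnaswamy, and K.~Talwar. Unconditional differentially private mechanisms for linear queries. In \emph{STOC}, 2012.

\bibitem{bsv} M.~Boedihardjo, T.~Strohmer, and R.~Vershynin. Private measures, random walks, and synthetic data. \emph{Probability Theory and Related Fields}, 189, 2024. arXiv:2204.09167.

\bibitem{bsv2} M.~Boedihardjo, T.~Strohmer, and R.~Vershynin. Metric geometry of the privacy-utility tradeoff. arXiv:2405.00329, 2024.

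\bibitem{chan} T.-H.~H. Chan, E.~Shi, and D.~Song. Private and continual release of statistics. \emph{ACM Transactions on Information and System Security}, 14, 2011.

\bibitem{dlp} J.~Ding, J.~R. Lee, and Y.~Peres. Cover times, blanket times, and majorizing measures. \emph{Annals of Mathematics}, 175, 2012.

\bibitem{dhz1} R.~Ding, Y.~He, and Y.~Zhu. Minimax optimal differentially private synthetic data for smooth queries. arXiv:2602.01607, 2026.

\bibitem{dhz2} R.~Ding, Y.~He, and Y.~Zhu. Differentially private synthetic data via generalized moment matching. arXiv:2610.30196, 2026.

\bibitem{dnpr} C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum. Differential privacy under continual observation. In \emph{STOC}, 2010.

\bibitem{dwork2014} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science}, 9, 2014.

\bibitem{feldman} V.~Feldman, A.~McMillan, S.~Sivakumar, and K.~Talwar. Instance-optimal private density estimation in the Wasserstein distance. In \emph{NeurIPS}, 2024.

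\bibitem{ghazi} B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi, and K.~Wu. On differentially private counting on trees. In \emph{ICALP}, 2023.

\bibitem{ht} M.~Hardt and K.~Talwar. On the geometry of differential privacy. In \emph{STOC}, 2010.

\bibitem{hl} C.~Harrison and E.~Leeman. Tight lower bounds for differentially private continual counting. arXiv:2609.17650, 2026.

\bibitem{hay} M.~Hay, V.~Rastogi, G.~Miklau, and D.~Suciu. Boosting the accuracy of differentially private histograms through consistency. \emph{Proceedings of the VLDB Endowment}, 3, 2010.

\bibitem{he} Y.~He. Intrinsic-dimensional Wasserstein guarantees for private synthetic measures. arXiv:2609.17624, 2026.

\bibitem{hvz} Y.~He, R.~Vershynin, and Y.~Zhu. Algorithmically effective differentially private synthetic data. In \emph{COLT}, 2023. arXiv:2302.05552.

\bibitem{lp} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

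\bibitem{mp} R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM Journal on Computing}, 32, 2003.

\bibitem{musco} C.~Musco, C.~Musco, L.~Rosenblatt, and A.~V. Singh. Sharper bounds for Chebyshev moment matching, with applications. In \emph{COLT}, 2025.

\bibitem{talagrand} M.~Talagrand. \emph{The Generic Chaining}. Springer, 2005.

\bibitem{zare} R.~Zare Moayedi, A.~R. Asadi, M.~H. Yassaee, and G.~Aminian. Geometry-adaptive mechanisms for private synthetic data. arXiv:2609.33363, 2026.

\end{thebibliography}

\appendix

\section{Additional proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:ptm}}
\begin{proof}
Replacing one data point changes each count by at most one, and only along two paths from the root to a leaf. The probability of any value of $(n_v+\lambda_v)_v$ therefore changes by a factor of at most $e^{\e/2}\cdot e^{\e/2}$. The output is a function of these noisy counts, so it is $\e$-differentially private.

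Let $\bar\mu$ be the empirical measure of the rounded data. Telescoping along each path gives
\begin{equation}\label{eq:noise}
\nu-\bar\mu=\frac1n\sum_v\lambda_v(\delta_{x_v}-\delta_{x_{p(v)}}).
\end{equation}
On vectors with zero sum, $\|z\|_*=\sup\{\ip zf:\EE(f)\le1\}$ is a Hilbert norm, and $\|\delta_x-\delta_y\|_*^2=R_c(x,y)$. Since the $\lambda_v$ are independent and centered,
\[
\E\|\nu-\bar\mu\|_*^2\le\frac8{(\e n)^2}\sum_v\s_v^2R_c(x_v,x_{p(v)}).
\]
A 1-Lipschitz function has energy at most $\sum_ec_e\rho_e^2$. Hence $\E\|\nu-\bar\mu\|_\KR\le\sqrt8\val(T,c)/(\e n)$. The rounded data is a candidate in the projection step, so $W_1(\bar\mu,\mu_\YY)\le2\|\nu-\bar\mu\|_\KR$. Adding $W_1(\mu_\XX,\bar\mu)\le\rad(S)$ proves the accuracy bound.

Now let $S$ be a greedy net. If $S=\Omega$, then $\rad(S)=0$. Otherwise $|S|=N=\lfloor\e n\rfloor$ and $\rho_e\ge\rad(S)$ for all edges. Write $c_x=\sum_yc_{xy}$. Each $x\ne x_{\mathrm{root}}$ labels a node $v$ whose parent has a different label. For this node $\s_v\ge1$, and the function $\one_{\{x\}}$ shows that $R_c(x_v,x_{p(v)})\ge1/c_x$. By the Cauchy--Schwarz inequality,
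\[
\val(T,c)^2\ge\frac{\rad(S)^2}2\sum_xc_x\sum_{x\ne x_{\mathrm{root}}}\frac1{c_x}\ge\frac{\rad(S)^2(N-1)^2}2.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:interval}}
\begin{proof}
Let $L=\lfloor\log_2(\e n)\rfloor$, $N=2^L$ and $S=\{i/N:0\le i<N\}$. Use the tree of dyadic intervals, labelled by their left endpoints, with $\s_v=L$. Put $F_i=\bar\mu([0,i/N])$ and $\widetilde F_i=\nu([0,i/N])$. At most one term of \eqref{eq:noise} from each level affects $\widetilde F_i-F_i$. Therefore $\E(\widetilde F_i-F_i)^2\le8L^3/(\e n)^2$.

Replace the last step of Algorithm~\ref{alg:ptm} by the following. Take the Euclidean projection of $\widetilde F$ onto the cone of nondecreasing vectors, clip its entries to $[0,1]$, and set the last entry to $1$. None of these operations increases the Euclidean distance to $F$. Then round all entries down to multiples of $1/n$. The result $\widehat F$ is the distribution function of some $\YY\in S^n$, and
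\[
\E W_1(\mu_\XX,\mu_\YY)\le\frac1N+\frac1N\E\sum_i|\widehat F_i-F_i|\le\frac1N+\frac1n+\frac{\sqrt8\,L^{3/2}}{\e n}.
\]
Privacy is unaffected by the change. The Euclidean projection takes time $O(N)$ by the pool adjacent violators algorithm \cite{best}, and the other steps take time $O(n+N)=O(n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:noise}}
\begin{proof}
Let $b=\lfloor1/\e\rfloor$, so that $b\e\le1$ and $|S|\le n/b\le2\e n$. Consider an $\e$-differentially private mechanism with worst-case expected error $\alpha$. Compare the dataset $(o,\dots,o)$ with the one in which $b$ entries are replaced by $x$. Privacy and the triangle inequality give $b\rho(o,x)/n\le(1+e)\alpha$. So the $\rho$-diameter $\Delta$ of $S$ satisfies $\Delta\lesssim\e n\alpha$. In particular $\Err(\Omega,n,\e)>0$, and we may fix a mechanism with $\alpha\le2\Err(\Omega,n,\e)$. We push its output to $S$ by a nearest point map. For data in $S$, this at most doubles the error.

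\smallskip
\noindent{\bf Step 1: (A noise vector with small first moment)}
Let $g_x$, $x\in S\setminus\{o\}$, be independent, with $\mathbb P\{g_x=m\}=\frac34\,4^{-m}$ for $m\ge0$. List $bg_x$ copies of each $x\ne o$ in a fixed order, followed by infinitely many copies of $o$. Keep the first $n$ entries, permute them uniformly at random, and run the mechanism to obtain a probability measure $\hat\mu$ on $S$. Define
\[
\xi=\sum_{x\ne o}g_x(\delta_x-\delta_o)-\frac nb(\hat\mu-\delta_o).
\]
The number of entries different from $o$ that were cut from the list is $(b\sum g_x-n)_+$. Since $\E2^{g_x}=3/2$, we have $\E(\sum g_x-n/b)_+\le\E2^{\sum g_x-|S|}\le1$. Consequently
\[
\E\|\xi\|_\KR\le4\e n\alpha+\Delta\lesssim\e n\alpha.
\]
Choose measurably an optimal flow $J$ with divergence $\xi$, and put $w_e^0=\E|J_e|$. Then
\begin{equation}\label{eq:first}
\sum_ew_e^0\rho_e\lesssim\e n\alpha,\qquad\E|\ip\xi{\one_A}|\le w^0(\partial A)\quad\text{for all }A\subset S.
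\end{equation}

Increasing $g_x$ by one divides the probability of the vector $g$ by $4$ and adds $\delta_x-\delta_o$ to the first term of $\xi$. It also changes the multiset of data by at most $b$ replacements, so it changes the law of $\hat\mu$ by a factor of at most $e$. Summing over $g$, we get
\begin{equation}\label{eq:shift}
\E\Phi(\xi+\delta_x-\delta_o)\le4e\,\E\Phi(\xi)\qquad\text{for all Borel }\Phi\ge0.
\end{equation}

\smallskip
\noindent{\bf Step 2: (From first to second moments)}
Let $\xi_1,\dots,\xi_5$ be independent copies of $\xi$. Let $\mathcal F$ be the $\sigma$-algebra generated by the differences $\xi_i-\xi_1$. As in Pitman's estimator of location, put
\[
Z=\xi_1-\E[\xi_1\mid\mathcal F].
\]
Shifting all five copies by one vector shifts $Z$ by that vector. So \eqref{eq:shift} gives (a), because $(4e)^5\le e^{12}$.

Fix $A$, and let $m_A$ be the median of the five numbers $\ip{\xi_i}{\one_A}$. If $|m_A|>t$, then three of them exceed $t$ in absolute value. By \eqref{eq:first} and Markov's inequality,
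\[
\mathbb P\{|m_A|>t\}\le10\,(w^0(\partial A)/t)^3,\qquad\text{so}\qquad\E m_A^2\le21\,w^0(\partial A)^2.
\]
The difference $m_A-\ip{\xi_1}{\one_A}$ is $\mathcal F$-measurable. Hence $\ip Z{\one_A}=m_A-\E[m_A\mid\mathcal F]$, and $\|\one_A\|_Z\le5w^0(\partial A)$. Taking $w_e$ slightly larger than $5w_e^0$ gives (b) and (c).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:packing}}
\begin{proof}
We may assume that there is at least one pair. Then $\s\gtrsim1$ by \eqref{eq:osc}. For each pair, name the cells and add a constant to $\phi$ so that $\phi\ge1/2$ on $A$ and $\phi\le-1/2$ on $A'$. For $z\in\R^S$, put
\[
s_A(z)=-s_{A'}(z)=\sign\ip z\phi,\qquad\beta_A=\frac{\min(\mu(A),\mu(A'))}{\mu(A)},
\]
and define $\beta_{A'}$ symmetrically. Let
\[
\Pi(z,x)=\prod_{A\ni x}\big(1+\tfrac12\beta_As_A(z)\big),
\]
with one factor for each level at which the cell of $x$ is paired.

For fixed $z$, the factor of level $j$, taken to be $1$ on unpaired cells, is constant on the cells of $\PP_j$ and has $\mu$-average $1$ on each cell of $\PP_{j-1}$. Hence $\int\Pi(z,x)\,d\mu(x)=1$ for every $z$. Let $K=\lceil8\s\rceil$. Applying Proposition~\ref{prop:noise}(a) $K$ times,
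\[
\int\E\Pi(Z+K\delta_x,x)\,d\mu(x)\le e^{12K}\,\E\int\Pi(Z+K\delta_o,x)\,d\mu(x)=e^{12K}.
\]

On the other hand, let $A$ be either cell of a pair and let $x\in A$. Then $s_A(Z+K\delta_x)=1$ unless $|\ip Z\phi|\ge4\s$, which has probability at most $1/16$. Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$,
\[
\E\log\big(1+\tfrac12\beta_As_A(Z+K\delta_x)\big)\ge\tfrac7{16}\beta_A-\tfrac14\beta_A^2\ge\tfrac3{16}\beta_A.
\]
Jensen's inequality now yields $\frac38\sum\min(\mu(A),\mu(A'))\le12K\lesssim\s$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:major}}
\begin{proof}
\noindent{\bf Step 1: (Choosing the measure)}
For a probability measure $\nu$ on $S$, let $\mu$ be the average of $\nu$ and the uniform measure, and put
\[
\widetilde H_\nu(x)=\int_0^{\diam S}r^{-2/3}\mu(B(x,r))^{-1/3}\,dr.
\]
We have $r<r_k(x)$ exactly when $\mu(B(x,r))<4^{-k}$. Write $h_k(x)=\frac13\,4^{k/3}\int_0^{r_k(x)}r^{-2/3}\,dr$ and sum the geometric series under the integral. Since $r_0(x)\ge\frac12\diam S$, this shows that $H(x)\asymp\widetilde H_\nu(x)$.

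The function $\widetilde H_\nu$ depends continuously on $\nu$. By Kakutani's fixed point theorem, some $\nu$ is supported on the set where $\widetilde H_\nu$ is maximal. For this choice, $\int H\,d\mu\gtrsim\Gamma$.

\smallskip
\noindent{\bf Step 2: (Choosing the nets)}
For each $k=0,\dots,L$, scan $S$ in order of increasing $r_k$ and build a set $N_k$. If a point already in $N_k$ lies within distance $2r_k(x)$ of $x$, call one such point $\pi_k(x)$. Otherwise add $x$ to $N_k$ and set $\pi_k(x)=x$. Then $|N_0|=1$ and $N_L=S$, and the balls $B(u,r_k(u))$, $u\in N_k$, are disjoint.

Let $u\in N_k$ and $y\in B(u,r_k(u))$. Then $r_k(y)\ge r_k(u)/2$, since otherwise $\pi_k(y)$ would have been selected before $u$ and would lie within $2r_k(u)$ of it. The functions $r_k$ are 1-Lipschitz and decrease with $k$. So for $k\ge1$ we get $r_{k-1}(u)\le r_{k-1}(y)+r_k(u)\le3r_{k-1}(y)$. Integrating over the disjoint balls,
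\begin{equation}\label{eq:netsum}
\sum_{u\in N_k}4^{-k}h_{k-1}(u)\lesssim\int h_{k-1}\,d\mu.
\end{equation}

\smallskip
\noindent{\bf Step 3: (Building the tree)}
Take nodes $(k,u)$ for $u\in N_k$, with label $u$ and parent $(k-1,\pi_{k-1}(u))$. Delete the nodes of levels less than $L$ that have no descendant at level $L$.

For $x\in S$, let $x_L=x$ and $x_k=\pi_k(x_{k+1})$, and put $d_k=R(x,x_k)$. Then $r_k(x_{k+1})\le r_k(x)+d_{k+1}$ and $d_k\le3d_{k+1}+2r_k(x)$. It follows that $r_k(x_{k+1})\le\sum_{i\ge k}3^{i-k}r_i(x)$, and hence
\[
\sum_{k<L}h_k(x_{k+1})\le\sum_k\sum_{i\ge k}(3/4)^{(i-k)/3}h_i(x)\le C\Gamma
\]
for an absolute constant $C$.

Give the node $(k,u)$ the magnitude $2C\Gamma/h_{k-1}(u)$. If $h_{k-1}(u)=0$, the node has the same label as its parent, and we give it the magnitude $2L$ instead. This defines a chaining tree. Since $R(u,\pi_{k-1}(u))\le2\cdot4^{1-k}h_{k-1}(u)^3$, inequality \eqref{eq:netsum} gives
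\[
\sum_v\s_v^2R(x_v,x_{p(v)})\lesssim\Gamma^2\sum_{k=1}^L\sum_{u\in N_k}4^{-k}h_{k-1}(u)\lesssim\Gamma^3.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:one}}\label{sec:one}
\begin{proof}
Replace each edge $e$ by a segment of length $1/c_e$. Integrals written without a variable are taken over the resulting graph with respect to length, and a prime denotes the derivative along a segment. We view $w$ as a function that is constant on each segment, so that $\int w^2=D$ by \eqref{eq:network}. For a continuous piecewise linear function $f$, we have $\EE(f|_S)\le\int f'^2$. We also have the coarea formula
\[
\int g\,|f'|=\int_\R\ \sum_{z:f(z)=t}g(z)\,dt\qquad(g\ge0).
\]

For $u\in P$, let $\psi_u$ equal $1$ at $u$ and $0$ on $P\setminus\{u\}$, be harmonic on $S\setminus P$, and be linear on each segment. Then $\psi_u\ge0$ and $\sum_u\psi_u=1$. The energy $\EE(\psi_u)$ is the total conductance at $u$ in the reduced network on $P$. Foster's theorem for that network gives $\sum_u\EE(\psi_u)\le2|P|/\tau$. So at least half of the points $u\in P$ satisfy $\EE(\psi_u)\le4/\tau$. Call these points \emph{good}. For good $u$ and $0<t<\tau/2$, define
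\[
f_u=\tau(\psi_u-\tfrac12)_+,\qquad\kappa_u(t)=w(\partial\{x\in S:f_u(x)>t\}).
\]
The sets $\{f_u>0\}$ are disjoint.

The set $\{f_u>t\}$ contains $u$ and no other point of $P$. So the current of $\psi_u$ across its boundary equals $\EE(\psi_u)$. For almost every $t\in(0,\tau/2)$, we therefore have
\begin{equation}\label{eq:level}
\sum_{z:f_u(z)=t}|f_u'(z)|\le4\qquad\text{and}\qquad\sum_{z:f_u(z)=t}w(z)=\kappa_u(t).
\end{equation}
By the Cauchy--Schwarz inequality, $\kappa_u(t)^2\le4\sum_{f_u=t}w^2/|f_u'|$. The coarea formula now gives
\begin{equation}\label{eq:kappa}
\sum_{u\text{ good}}\int_0^{\tau/2}\kappa_u(t)^2\,dt\le4\sum_{u\text{ good}}\int_{\{f_u>0\}}w^2\le4D.
\end{equation}
Since $\kappa_u(t)\gtrsim1$ by \eqref{eq:osc}, we conclude that $|P|\tau\lesssim D$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:many}}
\begin{proof}
Put $W=\sum_j|P_j|\tau_j$. We may assume that $\s^2W\ge D$. Apply the construction of Section~\ref{sec:one} to each $P_j$, treating points of different sets $P_j$ as distinct indices. Below, $u$ always denotes a good point.

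If the functions $f_u$ of different scales varied on disjoint parts of the graph, we could add up the inequalities \eqref{eq:kappa} without loss. We will show that any overlap between two scales produces many almost orthogonal tests. By \eqref{eq:hyp} each of these tests is noisy, and Bessel's inequality then limits the overlap.

\smallskip
\noindent{\bf Step 1: (Keeping cuts of comparable weight)}
For $u\in P_j$, let $E=\{t\in(0,\tau_j/2):\kappa_u(t)\le\s\}$. We claim that $|E|<\tau_j/4$. Otherwise consider $\phi=|E\cap[0,f_u]|/|E|$. It equals $1$ at $u$ and $0$ at all other points of $P_j$. By \eqref{eq:level}, its energy is at most $4/|E|\le16/\tau_j$. It is the average of the indicators of $\{f_u>t\}$ over $t\in E$, so $\|\phi\|_Z\le\s$ by Proposition~\ref{prop:noise}(b). This contradicts \eqref{eq:hyp}.

Measure a set of pairs $(u,t)$ by summing over $u$ the lengths of its sections. By the claim, the pairs with $\kappa_u(t)>\s$ have measure at least $W/8$. By \eqref{eq:kappa}, those with $\kappa_u(t)>8\sqrt L\,\s$ have measure at most $4LD/(64L\s^2)\le W/16$. Divide the pairs in between into the $O(\ell)$ classes $2^m\s<\kappa_u(t)\le2^{m+1}\s$, $m\ge0$. The numbers $\ell^{-1}+4^{-m}$ have a bounded sum over these classes. So some class has measure $V\gtrsim W(\ell^{-1}+4^{-m})$. With $\kappa=2^m\s$, this means that
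\begin{equation}\label{eq:V}
V\gtrsim W/\ell\qquad\text{and}\qquad\kappa^2V/\s^2\gtrsim W.
\end{equation}

Let $E_u$ be the section of this class at $u$. It is a finite union of intervals. Define
\[
g_u=|E_u\cap[0,f_u]|,\qquad G_j=\sum_{u\in P_j}|g_u'|.
\]
At almost every point, at most one term of $G_j$ is nonzero. For almost every $t\in(0,|E_u|)$, the set $\{g_u>t\}$ equals $\{f_u>t'\}$ for some $t'\in E_u$. Hence
\begin{equation}\label{eq:levelg}
\sum_{g_u=t}|g_u'|\le4\qquad\text{and}\qquad\kappa<\sum_{g_u=t}w=w(\partial\{x\in S:g_u(x)>t\})\le2\kappa.
\end{equation}
In particular, $\kappa V\le\int w\sum_jG_j$ by the coarea formula.

For numbers $b_1\ge\dots\ge b_J\ge0$, the Cauchy--Schwarz inequality gives
\[
\Big(\sum_jb_j\Big)^2\le\sum_j\frac1j\cdot\sum_jjb_j^2\lesssim\ell\sum_{i\le j}\min(b_i,b_j)^2.
\]
The two ends of this inequality do not depend on the order of the $b_j$. Applying it pointwise, we obtain
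\begin{equation}\label{eq:overlap}
\kappa^2V^2\le D\int\Big(\sum_jG_j\Big)^2\lesssim\ell D\sum_{i\le j}\sum_{u\in P_i}\int\min(|g_u'|,G_j)^2.
\end{equation}

\smallskip
\noindent{\bf Step 2: (Bounding the overlap of two scales)}
Fix $i\le j$ and $u\in P_i$. Let $n_{uj}$ be the number of intervals $I_{jm}=[m\tau_j,(m+1)\tau_j)$, $m\in\Z$, that meet the set of values $g_u(P_j)$. We claim that
\begin{equation}\label{eq:two}
\int\min(|g_u'|,G_j)^2\le60\,n_{uj}\tau_j.
\end{equation}
Consider the cutoff function $\chi=\min\{1,\dist(g_u,g_u(P_j))/\tau_j\}$, which vanishes on $P_j$. On $\{\chi<1\}$, the values of $g_u$ lie in a set of length at most $3n_{uj}\tau_j$. By \eqref{eq:levelg},
\[
\int_{\{\chi<1\}}g_u'^2\le12\,n_{uj}\tau_j\qquad\text{and}\qquad\int\chi'^2\le12\,n_{uj}/\tau_j.
\]
For $y\in P_j$, the function $\chi^2\psi_y$ vanishes on $P_j$, so harmonicity gives $\int\psi_y'(\chi^2\psi_y)'=0$. By the Cauchy--Schwarz inequality, this implies the Caccioppoli inequality $\int\chi^2\psi_y'^2\le4\int\chi'^2\psi_y^2$. Since $G_j^2\le\tau_j^2\sum_y\psi_y'^2$ and $\sum_y\psi_y^2\le1$,
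\[
\int_{\{\chi=1\}}G_j^2\le4\tau_j^2\int\chi'^2\le48\,n_{uj}\tau_j.
\]
Adding the bounds on $\{\chi<1\}$ and $\{\chi=1\}$ proves \eqref{eq:two}.

\smallskip
\noindent{\bf Step 3: (Counting the intervals)}
Say that $u$ \emph{splits} a group of $P_j$ if the oscillation of $g_u$ on that group is at least $4\tau_j$. Let $n'_{uj}$ be the number of intervals $I_{jm}$ that contain the value of $g_u$ at a point of a split group.

First consider the groups that are not split. Those on which $g_u$ vanishes somewhere have all their values in $[0,4\tau_j)$, so together they account for at most four intervals. Each of the others accounts for at most five intervals and is contained in $\{f_u>0\}$. For a given group, this containment holds for at most one $u\in P_i$. Since $P_j$ has at most $|P_j|/L$ groups and $J\le L$,
\begin{equation}\label{eq:unsplit}
\sum_{i\le j}\sum_{u\in P_i}(n_{uj}-n'_{uj})\tau_j\le\sum_{i\le j}\Big(4|P_i|+\frac{5|P_j|}L\Big)\tau_j\le13W.
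\end{equation}

Next, let $\theta_{jm}$ be the continuous function that equals $1$ on $I_{jm}$, is linear on the two neighboring intervals, and vanishes elsewhere. Suppose that $x$ belongs to a split group and $g_u(x)\in I_{jm}$. That group contains a point $y$ with $|g_u(y)-g_u(x)|\ge2\tau_j$. The function $\theta_{jm}\circ g_u$ then equals $1$ at $x$ and $0$ at $y$, and its energy is at most $8/\tau_j$ by \eqref{eq:levelg}. So \eqref{eq:hyp} gives $\|\theta_{jm}\circ g_u\|_Z>\s$.

The functions $e_{jm}=\sqrt{\tau_j}\,\theta_{jm}'$ satisfy Bessel's inequality in $L^2(\R)$ with an absolute constant. Indeed, each is a step function with mean zero and four jumps. For $j\le j'$, the inner product $\ip{e_{jm}}{e_{j'm'}}$ is $O(\sqrt{\tau_{j'}/\tau_j})$, and it vanishes unless $[(m'-1)\tau_{j'},(m'+2)\tau_{j'}]$ contains a jump of $e_{jm}$. Given either of $m,m'$, this leaves $O(1)$ choices for the other. So the absolute row sums of the Gram matrix are bounded.

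Put $F(t)=\ip Z{\one_{\{g_u>t\}}}$. Since $Z$ has zero sum, $F$ vanishes outside $[0,|E_u|]$. On that interval, $\E F(t)^2\le4\kappa^2$ almost everywhere, by \eqref{eq:levelg} and Proposition~\ref{prop:noise}(b). Moreover, $\ip Z{\theta_{jm}\circ g_u}=\int_\R\theta_{jm}'F\,dt$. Therefore
\begin{equation}\label{eq:split}
\s^2\sum_{j\ge i}n'_{uj}\tau_j\le\E\sum_{j,m}\ip{e_{jm}}F^2\lesssim\E\int_\R F^2\,dt\le4\kappa^2|E_u|.
\end{equation}

\smallskip
\noindent{\bf Step 4: (Conclusion)}
Recall that $\sum_u|E_u|=V$. Substitute \eqref{eq:two}, \eqref{eq:unsplit} and \eqref{eq:split} into \eqref{eq:overlap}, and use the second inequality in \eqref{eq:V}. This gives
\[
\kappa^2V^2\lesssim\ell D\Big(\frac{\kappa^2V}{\s^2}+W\Big)\lesssim\ell D\,\frac{\kappa^2V}{\s^2}.
\]
Thus $\s^2V\lesssim\ell D$, and the first inequality in \eqref{eq:V} yields $\s^2W\lesssim\ell^2D$.
\end{proof}

\end{document}
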